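# Cohomogeneity Two Special Lagrangian Submanifolds in $T^*S^4$ and $T^*S^5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ionel and Min-Oo foliated $T^*S^3$ by special Lagrangians invariant under a maximal torus of $SO(4)$. We extend their theorem to the Stenzel metrics on $T^*S^4$ and $T^*S^5$, for every phase. Here the torus acts on the leaves with cohomogeneity two, so the leaves solve a nonlinear elliptic P.D.E. The generic leaf is $T^{n-2}\times\mathbb R^2$, and all leaves are asymptotic to one special Lagrangian cone on a torus. They cover $T^*S^n$ and foliate the complement of a set of codimension four. For $n=5$ the singular leaves occur in codimension one.

## 1. Introduction

Most known special Lagrangian submanifolds, starting with those of Harvey and Lawson [HL], have enough symmetry to reduce their equation to an O.D.E. Ionel and Min-Oo [IM] treated the deformed conifold $T^*S^3$ in this way. They showed that the special Lagrangians invariant under a maximal torus of $SO(4)$ form a singular foliation, with generic leaf $T^2\times\mathbb R$ and with ends asymptotic to cones on tori. Gross [Gs] and Goldstein [Go] construct such fibrations from actions of $T^{n-1}$ on Calabi–Yau $n$-folds.

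For $n>3$ the maximal torus of $SO(n+1)$ has rank less than $n-1$, and these methods no longer apply. Later work on $T^*S^n$ uses nonabelian groups, as in Anciaux [An], Hashimoto–Sakai [HS] and Koike [Ko], or conormal bundles, as in Karigiannis–Min-Oo [KM]. The cotangent fibres themselves form a special Lagrangian fibration, of one phase. As far as we know, no foliation by torus-invariant special Lagrangians was known for any $n>3$.

Our main result, Theorem 6.1, constructs one for $n=4$ and $n=5$, which are exactly the dimensions in which the maximal torus has rank $n-2$. For each phase we obtain a continuous $n$-parameter family of invariant special Lagrangians covering $T^*S^n$. Outside a set of codimension four, every point lies on exactly one of them, and that one is smooth there. For $n=5$, the singular leaves lie over three hyperplanes of the parameter space. This is the behaviour Joyce predicted for generic fibrations [J2], whereas the singular leaves of [IM] occur in codimension two. We do not treat $n\ge6$, and we do not exclude that two singular leaves touch at points of the exceptional set.

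We use Joyce's observation [J1, §4.2] that such invariant special Lagrangians are pseudoholomorphic curves in a four-dimensional quotient; Beard [Be] studies the corresponding equations in $\mathbb C^n$. Foliating by such curves is an idea of Gromov [Gr], and our use of winding numbers at infinity is modelled on Hofer–Wysocki–Zehnder [HWZ]. Their theorems do not apply directly, because our almost complex structures degenerate along surfaces that extend to infinity. The main work is to find a cone avoiding these surfaces and to show that the leaves cannot drift away from it.

Sections 2 and 3 recall the background, and section 4 describes the reduction. Section 5 constructs the cones. Section 6 states and proves the main theorem, and section 7 lists what remains open.

## 2. Special Lagrangian Geometry

### 2.1 Basic definitions

A submanifold of a Calabi–Yau manifold $(M,\omega,\Omega)$ is *special Lagrangian of phase $\theta$* if it is calibrated by $\operatorname{Re}(e^{-i\theta}\Omega)$. A *special Lagrangian cycle* is a locally integral current without boundary that is calibrated by this form. We identify it with its support when convenient.

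Under local mass bounds such cycles have convergent subsequences, and their masses and supports converge too. By Allard's theorem the convergence is smooth near any smooth point of multiplicity one of the limit [Fe, Si].

### 2.2 Surfaces in $\mathbb C^2$

Let $\sigma$ be a nonzero constant $(2,0)$-form on $\mathbb C^2$, and let $\tilde\omega$ be a positive $(1,1)$-form, not necessarily closed. After rescaling $\tilde\omega$ pointwise, $(\operatorname{Re}\sigma,\operatorname{Im}\sigma,\tilde\omega)$ is a hyperkähler triple on each tangent space. So there is an almost complex structure $J$, compatible with $\operatorname{Re}\sigma$, whose curves are the surfaces on which
$$\tilde\omega=0,\qquad \operatorname{Im}\sigma=0,\qquad \operatorname{Re}\sigma>0 .$$

Near such a curve, the exact $\operatorname{Im}\sigma$-Lagrangians are graphs of 1-forms $d\psi$ in a Weinstein chart. McLean's computation [Mc] gives the linearization of the equation $\tilde\omega=0$:
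$$P\psi=d\big(|\sigma|^{-1}*d\psi\big)+(\text{a first order term supported where }d\tilde\omega\ne0).\tag{2.1}$$
Here $|\sigma|$ and $*$ refer to the Hermitian metric of $\tilde\omega$. The operator $P$ is elliptic and annihilates constants.

We use three standard facts.

**(P1)** Distinct irreducible $J$-curves meet in isolated points of positive index, which therefore persist under perturbation. A generically injective $J$-curve that is a smooth limit of embedded $J_i$-curves, with $J_i\to J$, is embedded [MS, Appendix E].

**(P2)** Let $J_i\to J$ smoothly on an open set. Proper $J_i$-curves of bounded genus and locally bounded area have a subsequence converging in Gromov's sense over compact subsets [Fi].

**(P3)** The critical points of a nonconstant solution of $P\psi=0$ are isolated and have negative index [HW].

## 3. $T^*S^n$ as a Calabi–Yau manifold

Identify $T^*S^n$ with $Q=\{z\in\mathbb C^{n+1}:\sum z_i^2=1\}$. The holomorphic volume form is the residue form, which is real on the zero section $S^n$. Stenzel's metric [St] has Kähler form $\frac i2\partial\bar\partial u(|z|^2)$. For $n\geq4$, his O.D.E. for $u$ shows that $Su'(S)$ is increasing and that, after normalization,
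$$u'(S)=\kappa S^{\kappa-1}\big(1+O(S^{-2})\big),\qquad \kappa=\tfrac{n-1}{n},\tag{3.1}$$
together with all derivatives.

The conifold $Q_0=\{\sum z_i^2=0\}$, with potential $|z|^{2\kappa}$, is a Calabi–Yau cone with radius $|z|^\kappa$. Blow-downs of $Q$ converge to $Q_0\setminus\{0\}$ smoothly and equivariantly.

Tsai and Wang [TW] prove that the squared distance to $S^n$ is strictly convex off $S^n$. Hence $|z|^2$ has no local maximum off $S^n$ on a minimal submanifold, and every compactly supported stationary varifold lies in $S^n$.

## 4. Moment Maps and Reduction

From now on $n\in\{4,5\}$. For $1\le j\le n-2$ put
$$x_j=z_{2j-2}+iz_{2j-1},\qquad y_j=z_{2j-2}-iz_{2j-1},\qquad w_j=x_jy_j .$$
The $j$-th circle of the maximal torus $T=T^{n-2}$ acts on $(x_j,y_j)$ with weights $(1,-1)$. Let $X_j$ be its generator and $F_j=\{x_j=y_j=0\}$ its fixed set. The torus acts freely off $\bigcup F_j$. Up to a constant factor, its moment map is
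$$\mu_j=u'(|z|^2)\,(|x_j|^2-|y_j|^2).$$
Call $a\in\mathbb R^{n-2}$ *regular* if every $a_j\neq0$.

Define $\pi=(w,v):Q\to\mathbb C^2$ by $\pi=(w_1,w_2)$ if $n=5$, and $\pi=(w_1-w_2,\,z_4)$ if $n=4$. All the $w_j$ are functions of $(w,v)$. On $\mu^{-1}(a)$ the number $S=|z|^2$ satisfies
$$1=\sum_j\Big(\frac{|w_j|^2}{S^2}+\frac{a_j^2}{(2Su'(S))^2}\Big)^{1/2}+(5-n)\frac{|v|^2}{S}.$$
The right side is at least $1$ at $S=1$ and decreases to zero. So $\pi$ identifies $\mu^{-1}(a)/T$ with $\mathbb C^2$.

The reduced Kähler form $\omega_a$ is smooth off $W_a=\bigcup_{a_j=0}\{w_j=0\}$. It depends only on the $|a_j|$, because of the isometries $x_j\leftrightarrow y_j$. Contracting $e^{-i\theta}\Omega$ with all the $X_j$ gives a constant multiple $\sigma$ of $dw\wedge dv$. Let $J_a$ be the almost complex structure of $(\sigma,\omega_a)$.

A surface $\Sigma$ is $J_a$-holomorphic exactly when its *lift* $\mu^{-1}(a)\cap\pi^{-1}(\Sigma)$ is special Lagrangian of phase $\theta$ [Gs, Go]. The volume of the lift is a constant times $\int_\Sigma\operatorname{Re}\sigma$, and the volume of an orbit is a constant times $|\sigma|$.

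The same reduction of $Q_0$ at level zero gives $\omega_\infty=\frac i2\partial\bar\partial r^2$, where $r=N^{\kappa/2}$ and
$$N=|w|+|v|+|w+v|\quad(n=5),\qquad N=\tfrac12\big(|w+v^2|+|w-v^2|\big)+|v|^2\quad(n=4).$$
Write $J_\infty$ for its almost complex structure. The *walls* are the curves $wv(w+v)=0$ if $n=5$, and $w=\pm v^2$ if $n=4$.

The dilations are $(tw,tv)$ if $n=5$, and $(t^2w,tv)$ if $n=4$. Let $Y$ be their generator, normalized by $Yr=r$. Then $\omega_\infty$ has degree $2$ and $\sigma$ has degree $n$. By (3.1) and scaling, on closed cones avoiding the walls,
$$|\omega_a-\omega_\infty|=O(r^{-2}).\tag{4.1}$$
This holds with all scale-invariant derivatives and all derivatives in $a$, uniformly for bounded $a$.

The next lemma controls the leaves near the fixed sets.

**Lemma 4.1.** *Let $U'\Subset U\Subset Q$. If $L$ is a minimal Lagrangian, closed in $U$ and disjoint from $F_j$, then*
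$$\int_{L\cap U'}|X_j|^{-3/2}\le C\operatorname{Vol}(L).$$
*The same holds uniformly for blow-downs of $Q$, over compact subsets of $Q_0\setminus\{0\}$.*

*Proof:* Put $\varrho=|X_j|$. Along $F_j$, the endomorphism $\nabla X_j$ is complex linear, vanishes on $TF_j$, and is an isometry of the normal $\mathbb C^2$. So on a minimal Lagrangian,
$$\Delta(\varrho^2/2)=2+O(\varrho),\qquad |\nabla\varrho|^2\le1+O(\varrho).$$
It follows that
$$\Delta\varrho^{1/2}=\tfrac12\varrho^{-3/2}\big(\Delta(\varrho^2/2)-\tfrac32|\nabla\varrho|^2\big)\ge\tfrac18\varrho^{-3/2}-C .$$
Multiply by an ambient cutoff function and integrate by parts. $\square$

Limits of such Lagrangians satisfy the same bound. In particular they have volume $O(\delta^{3/2})$ in $\{|X_j|<\delta\}$, and no mass on $F_j$.

## 5. Special Lagrangian Cones in the Conifold

Off the walls, the cone on a curve $\gamma\subset\{N=1\}$ is $J_\infty$-holomorphic exactly when
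$$\partial N(\gamma')=0,\qquad\sigma(Y,\gamma')>0 .$$
Then $\sigma(\gamma',\cdot)$ is a negative multiple of $\partial N$. So $\gamma$ is a *characteristic*: it follows the Hamiltonian flow of $N$ for $\operatorname{Re}\sigma$. Its *action* $\int_\gamma\iota_Y\operatorname{Re}\sigma$ is proportional to the volume density of the lifted cone.

Parametrize a closed characteristic avoiding the walls by $s$, with $\sigma(Y,\gamma')$ constant. Define $m(s)>0$ by
$$m^{-2}=|\gamma'|^2=\kappa\,\partial\bar\partial\log N(\gamma',\overline{\gamma'}).$$
Let $0=\lambda_0<\lambda_1\le\lambda_2<\lambda_3\le\cdots$ be the eigenvalues of $-m^2\partial_s^2$, with eigenfunctions $\varphi_j$. By Sturm–Liouville theory, every eigenfunction for $\lambda_1$ or $\lambda_2$ has exactly two zeros, both simple.

**Proposition 5.1.** *For each phase there is a simple closed characteristic $\gamma$, avoiding the walls, whose cone $\mathcal C$ has the following properties.*

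*(a) $\lambda_2<2n$.*

*(b) Outside a compact set, $\mathcal C$ agrees with a properly embedded plane on which $\operatorname{Im}\sigma=0$ and $\operatorname{Re}\sigma>0$.*

*(c) Let $\Gamma\ne0$ be an integral 1-cycle in $\{N=1\}$, with no mass on the walls, positively tangent to the characteristics, and of smaller action than $\gamma$. Then $n=4$, and $\Gamma$ is disjoint from $\gamma$ and links it positively.*

The lift $\hat{\mathcal C}\subset Q_0$ is a special Lagrangian cone on a torus $T^{n-1}$.

*Proof:* The complexified dilations with $|t|=1$ preserve $N$ and rotate $\sigma$, so we may choose the constant in $\sigma$. Any $\Gamma$ as in (c) decomposes without cancellation into closed Lipschitz curves [Fe, 4.2.25]. If it met $\gamma$, it would contain $\gamma$ and have at least the same action. So it is disjoint from $\gamma$.

**The case $n=4$.** Take $\sigma=i\,dw\wedge dv$. Writing $R$ and $I$ for real and imaginary parts,
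$$\operatorname{Re}\sigma=dv_R\wedge dw_I+dv_I\wedge dw_R .$$
Let $\mathcal C$ be the plane $\{w_R=v_I=0\}$. It is fixed by the antiholomorphic involution $(w,v)\mapsto(-\bar w,\bar v)$, which preserves $N$, and $\operatorname{Im}\sigma$ vanishes on it. So it is $J_\infty$-holomorphic. It meets the walls only at $0$, and (b) is immediate.

For (a), write $N=|v|^2h(\xi)$ with $\xi=w/v^2$. The link runs twice over the line $\xi=iy$, where
$$h=1+\sqrt{1+y^2},\qquad ds=h^{-3/2}|dy|,\qquad \Delta_\xi\log h=\frac1{(1+y^2)h}.$$
Hence
$$m^{-2}=\frac{3h^2}{16(1+y^2)}>\frac3{16}.$$
The $s$-length of $\gamma$ is at least $4\int_0^\infty(2+y)^{-3/2}dy=4\sqrt2$. By the min-max principle,
$$\lambda_2\le\tfrac{16}3\Big(\frac{2\pi}{4\sqrt2}\Big)^2=\frac{2\pi^2}3<8 .$$

For (c), the linking number with $\gamma$ is the winding number of $v_I+iw_R$. Along characteristics, its angular velocity has the sign of $w_RN_{w_R}+v_IN_{v_I}$. Put $V=v^2$ and $H(w,V)=\frac12(|w+V|+|w-V|)$. Then
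$$w_RN_{w_R}+v_IN_{v_I}=\big(w_RH_{w_R}+V_IH_{V_I}\big)+2v_I^2\,(1-H_{V_R}).$$
The first term is nonnegative, because $H$ is convex and invariant under $(w_R,V_I)\mapsto(-w_R,-V_I)$. The second is nonnegative, because $|H_{V_R}|\le1$.

Suppose both vanish at a point off $\mathcal C$. Since $H_{V_R}=1$ forces $V>0$, we get $v_I=0$. Then $w_R\neq0$ and $H_{w_R}=0$, which forces $w_I=0$. So the point lies in $\mathbb R^2$. No characteristic arc lies in this dilation-invariant plane, since $\operatorname{Re}\sigma$ vanishes on it. Thus the winding number is positive.

**The case $n=5$.** Identify $\mathbb C^2$ with $\{p\in\mathbb C^3:\sum p_j=0\}$, so that $N=\sum|p_j|$, and take $\sigma(p,q)=p_1q_2-p_2q_1$. For $\zeta\in\mathbb C^3$ put
$$D(\zeta)=(\bar\zeta_3-\bar\zeta_2,\ \bar\zeta_1-\bar\zeta_3,\ \bar\zeta_2-\bar\zeta_1),\qquad\text{so that}\qquad \sigma(p,D(\zeta))=\sum\bar\zeta_jp_j .$$
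Characteristics solve $p'=D(\zeta)$ with $\zeta_j=p_j/|p_j|$.

We use Clarke's dual principle [Cl], in the symmetric form of Akopyan and Karasev [AK]. Measure lengths $\ell$ in the norm with unit ball $\{D(\zeta):|\zeta_j|\le1\}$. For arcs with opposite endpoints, consider the quadratic form $A(p)=\operatorname{Re}\int\sigma(p,p')$. On a fixed parameter interval its polarization is $B(p,q)=\operatorname{Re}\int\sigma(p,q')$.

By Arzelà–Ascoli there is a best constant $\Lambda>0$ in the inequality
$$\Lambda A(p)\le\ell(p)^2,\tag{5.1}$$
and it is attained. Normalize an extremal $\gamma$ to have unit speed on $[0,\Lambda]$, so that $A(\gamma)=\Lambda$. Extend it by $\gamma(s+\Lambda)=-\gamma(s)$.

The first variation shows that $\gamma'$ maximizes $\operatorname{Re}\sigma(\gamma,\cdot)$ on the unit ball almost everywhere. That is, $\gamma'=D(\zeta)$ with $\bar\zeta_j\gamma_j=|\gamma_j|$. Then $N(\gamma)'=\operatorname{Re}\sigma(\gamma',\gamma')=0$. As $A(\gamma)=\Lambda$, we get $N(\gamma)=\sigma(\gamma,\gamma')=1$.

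*The extremal avoids the walls.* Suppose $\gamma_1(0)=0$. Then $\zeta_3(0)=-\zeta_2(0)$, and $\gamma_1'$ is continuous near $0$ with value $-2\bar\zeta_2(0)$ there. So $\zeta_1(0+)=-\bar\zeta_2(0)$, and $|\gamma_1(s)|\le2s$.

Replace each $\zeta_j$ by $e^{it\epsilon_j(s)}\zeta_j$, with $\epsilon_j$ real and bounded. The second variation gives
$$A(q)\le\int\sum|\gamma_j|\,\epsilon_j^2,\qquad q'=D(i\epsilon_1\zeta_1,i\epsilon_2\zeta_2,i\epsilon_3\zeta_3),$$
where $q$ has opposite endpoints. Take $\epsilon_3=0$, and let $\epsilon_2$ be the indicator function of a short interval $(0,s_0)$. For $b\in\mathbb R$, take $\epsilon_1=b/(s|\log\delta|)$ on $(\delta^2,\delta)$ and zero elsewhere. Split $q=q^{(1)}+q^{(2)}$ accordingly.

As $\delta\to0$ we have $\int|\gamma_1|\epsilon_1^2\to0$. Moreover $q^{(1)}$ tends to a single jump at $0$, from $-be/2$ to $be/2$, where $e=D(i\zeta_1(0+),0,0)$. Hence $A(q^{(1)})\to0$ and
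$$2B(q^{(1)},q^{(2)})\to b\int_0^{s_0}\operatorname{Re}\big(\bar\zeta_2(s)\zeta_2(0)\big)\,ds .$$
The last integral is positive, so the second variation inequality fails for large $b$. Thus $\gamma$ avoids the walls, and is a smooth closed characteristic of period $2\Lambda$.

*Proof of (c).* Cut a closed characteristic of period $\ell$ into two halves, and translate it so that the cut points are opposite. Then (5.1) gives $\Lambda\ell\le2(\ell/2)^2$, that is, $\ell\ge2\Lambda$. So no $\Gamma$ has smaller action than $\gamma$.

*Proof of (b).* Suppose $\gamma(s)$ and $\gamma(s+l)$ are proportional over $\mathbb C$, with $0<l<\Lambda$. Translate the arc between them to have opposite endpoints. This does not change $A=l$, because $\sigma(\gamma(s),\gamma(s+l))=0$. Now (5.1) gives $l\geq\Lambda$, a contradiction. So $\gamma$ is simple, and doubly covers a simple closed curve in $\mathbb{CP}^1$.

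Isotope $\mathbb{RP}^1$ to that curve. Each curve of the isotopy has a lift to the unit sphere with $\sigma(p,p')>0$, unique up to sign. This gives an isotopy from $\mathbb R^2$ to $\mathcal C$ through embedded cones on which $\operatorname{Im}\sigma=0$ and $\operatorname{Re}\sigma>0$. It is generated by $\operatorname{Im}\sigma$-Hamiltonians $H_t$ that are homogeneous of degree two.

As in the construction of Lagrangian concordances [Ch], let $\chi$ increase slowly from $0$ to $1$ as a function of $\log|p|$. Apply to $\mathbb R^2$ the time-one map of $\chi H_{\chi t}$. The image equals $\mathcal C$ near infinity, and at every scale it is $C^1$-close to one of the cones. This proves (b).

*Proof of (a).* Since $\sigma(\gamma,\gamma')=1$, we have $\gamma''=-k\gamma$ with $k=\sigma(\gamma',\gamma'')=\sum\bar\zeta_j'\gamma_j'$. Therefore
$$\operatorname{Re}k=\sum|\gamma_j|\,\big((\arg\gamma_j)'\big)^2\le\sum\frac{|\gamma_j'|^2}{|\gamma_j|}=5m^{-2}.$$
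So every complex linear form $f$, restricted to $\gamma$, satisfies $\int|f'|^2\le5\int m^{-2}|f|^2$. Each such $f$ is orthogonal to the constants, by antiperiodicity. Some nonzero $f$ is also orthogonal to $\varphi_1$. Hence $\lambda_2\le5<10$. $\square$

## 6. Cohomogeneity Two Special Lagrangian Submanifolds in $T^*S^n$

Let $\Delta$ be the union of the $F_j$, together with the zero section if $\theta\in\pi\mathbb Z$. It has real codimension four.

**Theorem 6.1.** *Let $n=4$ or $5$, give $T^*S^n$ the Stenzel metric, and let $\theta\in\mathbb R$. There are $T$-invariant special Lagrangian cycles $L_{a,c}\subset\mu^{-1}(a)$ of phase $\theta$, depending continuously on $(a,c)\in\mathbb R^{n-2}\times\mathbb R^2$, with the following properties.*

1. *They cover $T^*S^n$. Each has a single end, which is smooth and asymptotic to the cone $\hat{\mathcal C}$ on $T^{n-1}$.*
2. *For regular $a$, the leaf $L_{a,c}$ is a complete embedded submanifold diffeomorphic to $T^{n-2}\times\mathbb R^2$. These leaves are the fibres of a smooth submersion on the dense open set $\{\mu_1\cdots\mu_{n-2}\ne0\}$.*
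3. *Every point outside $\Delta$ lies on exactly one $L_{a,c}$. That leaf is smooth at the point, and $(a,c)$ depends continuously on the point.*
4. *Off the zero section, every point of $L_{a,c}\cap F_j$ is a singular point of the leaf. If $n=5$, then $L_{a,c}$ meets $F_j$ whenever $a_j=0$.*

The proof occupies the rest of this section. Estimates are always uniform for $a$ in a bounded set.

### 6.1 Asymptotic behaviour

Choose a dilation-equivariant Weinstein chart for $\operatorname{Im}\sigma$ around $\mathcal C\setminus\{0\}=\mathbb R\times S^1$, with coordinates $\tau=\log r$ and $s$. The scale-invariant size of the graph of $d\psi$ is
$$\|\psi\|_\tau=e^{-n\tau}\|d\psi\|_{C^{1,1/2}([\tau,\tau+1]\times S^1)} .$$
On $\mathcal C$ the metric is $r^2(d\tau^2+m^{-2}ds^2)$, and $|\sigma|$ is a constant times $r^{n-2}m$. By (2.1) and (4.1), a small graph is $J_a$-holomorphic exactly when
$$P_0\psi:=\psi_{\tau\tau}-(n-2)\psi_\tau+m^2\psi_{ss}=e^{n\tau}\Big(G\big(s,e^{-n\tau}\partial\psi,e^{-n\tau}\partial^2\psi\big)+O(e^{-2\tau})\Big).\tag{6.1}$$
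Here $G$ is smooth, independent of $a$, and vanishes to second order at $\psi=0$.

The homogeneous solutions of $P_0\psi=0$ are $e^{\beta\tau}\varphi_j$ with $\beta(\beta-n+2)=\lambda_j$. Let $\beta_j$ be the positive root; the other root is at most $0$. Proposition 5.1(a) gives
$$n-2=\beta_0<\beta_1\le\beta_2<\min(n,\beta_3).$$
Fix weights $\beta_\pm$ with
$$\max(n-2,\ \beta_1+\beta_2-n)<\beta_-<\beta_1,\qquad \beta_2<\beta_+<\min(n,\beta_3).$$
Write $C^{k,1/2}_\beta$ for the Hölder space of functions of growth $e^{\beta\tau}$. By an *end* we now mean the graph of a solution of (6.1) that lies in $C^{2,1/2}_{\beta_+}$ on some half-cylinder.

For $c\in\mathbb R^2$ put $\Phi_c=c_1e^{\beta_1\tau}\varphi_1+c_2e^{\beta_2\tau}\varphi_2$. Solving (6.1) order by order gives a finite sum
$$\Psi_c=\Phi_c+\sum_{l\ge2}c_2^{\,l}\,\Psi^{(l)},$$
independent of $a$, that satisfies (6.1) up to $O(e^{\beta_-\tau})$. Each $\Psi^{(l)}$ is $e^{(n-l(n-\beta_2))\tau}$ times a polynomial in $\tau$ with coefficients smooth in $s$. Nonlinear terms involving $c_1$ are absorbed in the error, by the choice of $\beta_-$.

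**Lemma 6.2.** *There are constants $\epsilon,\tau_*,C>0$ such that the following hold.*

*(i) Suppose an end is defined for $\tau\ge\tau_0\ge\tau_*$ and has $\sup\|\psi\|_\tau\le\epsilon$. Then $\|\psi\|_\tau\le Ce^{(\beta_+-n)(\tau-\tau_0)}$. Moreover $\psi-\Psi_c\in C^{2,1/2}_{\beta_-}$ for a unique $c$, called its coefficient. Both $c$ and this remainder are bounded in terms of $\tau_0$.*

*(ii) For $c$ in a bounded set there is a continuous family of ends $E_{a,c}$ with coefficient $c$. They are defined on a common half-cylinder and have bounded remainders.*

*Proof:* We use the standard theory on cylinders [LM]. If $\beta$ is not an indicial root, then $P_0:C^{2,1/2}_\beta\to C^{0,1/2}_\beta$ has a bounded right inverse on a half-cylinder. Also, the norm of $\psi\in C^{2,1/2}_\beta$ is bounded by that of $P_0\psi$ and the norm of $\psi$ on the initial unit segment.

Translate $\tau_0$ to $0$, normalize $\psi$ to have mean zero on the initial circle, and apply this estimate with weight $\beta_+$. For small $\epsilon$ the quadratic term is absorbed, which gives the decay in (i).

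Now lower the weight in finitely many steps. At each step the right inverse improves the remainder, up to homogeneous solutions at the roots crossed. Crossing $\beta_2$ determines $c_2$. After subtracting $\Psi_{(0,c_2)}$, crossing $\beta_1$ determines $c_1$. If $\beta_1=\beta_2$, both are determined at once.

For (ii), put $\psi=\Psi_c+\psi'$ and solve for $\psi'\in C^{2,1/2}_{\beta_-}$ by contraction, with $\tau_0$ large. $\square$

Call a positive $(1,1)$-form *admissible* if it equals $\omega_a$ outside a compact set, for some regular $a$. A *plane* for such a form is a properly embedded holomorphic copy of $\mathbb R^2$ that is an end outside a compact set.

**Lemma 6.3.** *(i) Let $\Sigma$ be a plane and $E$ an end with a different coefficient. For large $R$, their intersections with $\{r=R\}$ are disjoint and have linking number zero. In particular, two planes for the same form with different coefficients are disjoint.*

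*(ii) Let $E_{c'}$, $|c'-c|\le\delta$, be a continuous family of ends with coefficients $c'$ and bounded remainders. An end $E$ with coefficient $c$, for the same $a$, either agrees with $E_c$ near infinity or meets some $E_{c'}$ with $c'\ne c$.*

*Proof:* Let $b\ne0$. The eigenfunctions involved have two simple zeros. So for large $|\tau|$, the form $d\Phi_b$ has winding number $-1$ around $\{\tau\}\times S^1$, in the frame $(d\tau,ds)$. By (P3), $\Phi_b$ has no critical points. Translating in $\tau$ gives
$$|d\Phi_b|\ge C^{-1}\big(|b_1|e^{\beta_1\tau}+|b_2|e^{\beta_2\tau}\big).$$
Hence, for ends with coefficients $c\ne c'$, the term $d\Phi_{c'-c}$ dominates $d(\psi'-\psi)$ at infinity.

For (i), extend $\psi'-\psi$ to a function on $\Sigma$. The linking number is the intersection number of $\Sigma$ with the resulting push-off. Up to sign this is the total index of the gradient, which is $-1+1=0$. The last assertion follows from (P1).

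For (ii), fix a point $(\tau,s)$ with $\tau$ large. On the circle $|c'-c|=\delta$, the map $c'\mapsto d(\psi_{c'}-\psi_E)(\tau,s)$ is homotopic, without zeros, to a linear isomorphism. So it vanishes at some $c'$. If $c'=c$ and the two ends differ, the intersection persists for nearby $c'\neq c$ by (P1). $\square$

### 6.2 Compactness

**Proposition 6.4.** *Let $\Sigma_i$ be planes for admissible forms that equal $\omega_{a_i}$ outside a fixed compact set $K$, with $a_i$ bounded. Suppose each $\Sigma_i$ meets $K$. Then their ends satisfy the hypothesis of Lemma 6.2(i) with a common $\tau_0$. The complementary discs lie in a fixed compact set and have bounded $\int\operatorname{Re}\sigma$.*

*Proof:* Let $\tau_i\geq\tau_*$ be the least integer for which the end of $\Sigma_i$ satisfies that hypothesis. By the maximum principle of section 3, the complementary disc lies in $\{r\le Ce^{\tau_i}\}$. By Stokes' theorem it has $\int\operatorname{Re}\sigma\le Ce^{n\tau_i}$. So it suffices to bound $\tau_i$.

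Suppose $\tau_i\to\infty$, and rescale the lifts of $\Sigma_i\setminus K$ by $e^{-\tau_i}$. A subsequence converges to a special Lagrangian cycle $Z$ in $Q_0\setminus\{0\}$, with finite mass near the vertex. Its support meets every level $\{r=\rho\}$, because each $\Sigma_i$ is connected and meets $K$. By Lemma 6.2(i), $Z$ is asymptotic to $\hat{\mathcal C}$ with multiplicity one.

The mass being finite, the first variation formula holds for cutoffs of $r\partial_r$ across the vertex. So the ratio $\rho^{-n}\operatorname{Vol}(Z\cap\{r<\rho\})$ is nondecreasing, and it tends to the density of $\hat{\mathcal C}$.

If the ratio is constant, then $Z$ is a cone, and so $Z=\hat{\mathcal C}$. Allard's theorem then extends the graph to $\tau\geq\tau_i-1$ with small norm. This contradicts the choice of $\tau_i$.

Otherwise $Z$ has a nonzero tangent cone $Z_0$ at the vertex, of smaller density than $\hat{\mathcal C}$. By a diagonal argument, $Z_0$ is the limit of the lifts rescaled by $\rho_i^{-1}$, for some $\rho_i\to\infty$.

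We claim that $Z_0$ descends to a cycle. On the zero moment level in $Q_0\setminus\{0\}$, at most one $X_j$ vanishes at any point. So on compact sets the orbit volume is at least $C^{-1}\min_j|X_j|$. By Lemma 4.1, the rescaled $\Sigma_i$ have locally bounded Euclidean area, and this area is uniformly small near the walls. They therefore converge on $\mathbb C^2\setminus\{0\}$ to an integral cycle with no mass on the walls.

Off the walls this cycle is the quotient of $Z_0$. So it is the cone on a cycle $\Gamma$ as in Proposition 5.1(c). For $n=5$ this is already a contradiction.

For $n=4$, the cycle $\Gamma$ is disjoint from $\gamma$ and links it positively. Choose $c'\in\{(0,0),(1,0)\}$ different from the coefficient of $\Sigma_i$, and put $E_i=E_{a_i,c'}$. The rescaled $E_i$ converge to $\mathcal C$. So $\Sigma_i$ links $E_i$ positively on some level $r\in[\rho_i,2\rho_i]$. By (P1) this linking number is nondecreasing in $r$. By Lemma 6.3(i) it is zero for large $r$, a contradiction. $\square$

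**Proposition 6.5.** *In the setting of Proposition 6.4, suppose $a_i\to a$.*

*(i) If the forms converge smoothly to an admissible form, a subsequence of the $\Sigma_i$ converges smoothly to a plane. The coefficients converge to its coefficient.*

*(ii) If the forms are the $\omega_{a_i}$, a subsequence converges on $\mathbb C^2\setminus W_a$ to a $J_a$-curve. This curve has exactly one unbounded component. That component has multiplicity one, and its end has the limiting coefficient. Other components occur only if $a=0$ and $\theta\in\pi\mathbb Z$, and they lift into $S^n$. Off these components the curve is embedded.*

*Proof:* The ends converge by Lemma 6.2, and we apply (P2) to the discs.

No node can form. A collapsing loop would bound a disc in the plane $\Sigma_i$, on which $\int\operatorname{Re}\sigma\to0$ by Stokes' theorem. But each side of a node carries a definite amount of area. So the convergence is smooth as maps. The component containing the end is covered once, and every other component is bounded.

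In case (i) a bounded component would be closed, which is impossible since $\operatorname{Re}\sigma$ is exact. The limit is then a plane by (P1).

In case (ii), the lift of a bounded component is stationary off $\bigcup F_j$. Its volume in $\{|X_j|<\delta\}$ is $o(\delta)$, so a cutoff argument shows that it is stationary in $Q$. By section 3 it lies in $S^n$, which forces $a=0$ and $\theta\in\pi\mathbb Z$. Embeddedness elsewhere follows from (P1). $\square$

### 6.3 The regular leaves

**Lemma 6.6.** *Let an admissible form vary smoothly with finitely many parameters, which may include $a$, the compact set being fixed. Then any plane extends to a smooth family of planes, indexed by these parameters and by the coefficient $c$. The remainders vary smoothly in $C^{2,1/2}_{\beta_-}$. For a fixed form, the family foliates a neighbourhood of each point of the plane.*

*Proof:* Let $\Sigma$ have coefficient $c$. Extend the conical chart, translated by the potential of $\Sigma$, to a Weinstein chart for $\Sigma$. Look for graphs of
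$$d\big(\chi(\Psi_{c'}-\Psi_c)+\psi\big),\qquad\psi\in C^{2,1/2}_{\beta_-},$$
where $\chi$ is a cutoff supported on the end. The equation is a smooth map into $C^{0,1/2}_{\beta_-}$. Its linearization in $\psi$ is the operator $P$ of (2.1), normalized to be asymptotic to $P_0$.

Up to a compactly supported first order term, $P$ is formally self-adjoint. Its index is therefore $0$ at the self-dual weight $(n-2)/2$. Crossing the simple root $n-2$ shows that the index is $1$ at the weight $\beta_-$ [LM].

An element of the kernel is either asymptotic to $be^{(n-2)\tau}$ with $b\neq0$, or tends to a constant. By the maximum principle it is constant. So $P$ is onto, and the implicit function theorem gives the family.

The derivative of the family in a direction $\delta c\ne0$ solves $P\psi=0$ and has leading term $\Phi_{\delta c}$. Its gradient has total index zero, so by (P3) it never vanishes. Thus every nonzero $\delta c$ moves $\Sigma$ transversally at every point. $\square$

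**Proposition 6.7.** *For each regular $a$ and each $c\in\mathbb R^2$ there is a unique $J_a$-plane $\Sigma_{a,c}$ with coefficient $c$. These planes depend smoothly on $(a,c)$, and for fixed $a$ they foliate $\mathbb C^2$. For bounded $(a,c)$ they all meet a fixed compact set.*

*Proof:* We first show that a plane $\Sigma$ with bounded $(a,c)$ meets a fixed ball $\{r\le R\}$. Take the ends $E_{a,c'}$, $|c'-c|\le1$, restricted to the region where the form is $\omega_a$. Choose $R$ so that the ball contains their boundaries.

Suppose $\Sigma$ misses the ball. For $c'\ne c$, its intersection number with $E_{a,c'}$ is then the linking number at infinity, which is zero. So $\Sigma$ is disjoint from all these ends. By Lemma 6.3(ii) and unique continuation, $\Sigma$ contains $E_{a,c}$. But that end meets the ball.

For existence, fix $a$. Take the plane of Proposition 5.1(b), and replace its far end by $E_{a,0}$, cutting off the potential at a large radius. The resulting surface $\Sigma_0$ still has $\operatorname{Im}\sigma=0$ and $\operatorname{Re}\sigma>0$, so it is totally real. A partition of unity gives an admissible form $\omega^0$ that vanishes on $\Sigma_0$.

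Put $\omega^t=(1-t)\omega^0+t\omega_a$. Consider the set of $(t,c)\in[0,1]\times\mathbb R^2$ for which an $\omega^t$-plane with coefficient $c$ exists. It contains $(0,0)$ and is open by Lemma 6.6. It is closed by the first paragraph and Proposition 6.5(i). Hence it is everything.

Planes with different coefficients are disjoint, by Lemma 6.3(i). Two planes with the same coefficient coincide, by Lemma 6.3(ii) applied to the family of Lemma 6.6. The union of the planes is open by Lemma 6.6 and closed by Propositions 6.4 and 6.5. So it is $\mathbb C^2$. $\square$

For regular $a$, let $L_{a,c}$ be the lift of $\Sigma_{a,c}$. It is a principal $T$-bundle over $\mathbb R^2$. This proves part 2 of Theorem 6.1.

*Remark:* The leaves are unique among invariant special Lagrangians of any topology with these asymptotics. Let $a$ be regular, and let a proper $J_a$-curve be a single end with coefficient $c$ outside a compact set. By Lemma 6.3(i) and (P1), it misses every $\Sigma_{a,c'}$ with $c'\ne c$. So it equals $\Sigma_{a,c}$.

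### 6.4 The singular leaves

We now show that $L_{a,c}$ has a unique limit as $a$ tends to a non-regular value. By symmetry we may take all $a_j>0$.

**Lemma 6.8.** *Let $(a,c)$ be bounded, and let $\mathcal V$ be the normal variation of $L=L_{a,c}$ in a direction $(\delta a,0)$. On each bounded subset of $Q$,*
$$\|\mathcal V\|_{L^2}\le C\,|\delta a|\,\big(\min_ja_j\big)^{-1/8}.$$

*Proof:* By Propositions 6.4 and 6.7, the ends of these leaves are uniformly asymptotic to $\hat{\mathcal C}$. Their volumes in bounded sets are uniformly bounded.

The form $\eta=\iota_{\mathcal V}\omega|_L$ is $T$-invariant, closed and coclosed [Mc]. Also $\eta(X_j)$ is a fixed multiple of $\delta a_j$. Since $x_j\ne0$ on $L$ and $L/T$ is a plane, we can write
$$\eta=\alpha+df,\qquad\alpha=\mathrm{const}\cdot\sum\delta a_j\,d\arg x_j,$$
with $f$ invariant. Since $c$ is fixed, Lemma 6.6 gives $f=O(r^\nu)$, where $\nu=\beta_--n+2>0$.

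Suppose $f'$ is an invariant harmonic function on $\hat{\mathcal C}$, homogeneous of degree $\nu'>0$. Then $|\sigma|*df'=d\psi$, where $P_0\psi=0$ and $\psi$ has degree $\nu'+n-2$. So $\nu'\ge\beta_1-n+2>\nu$. Thus the invariant Laplacian has no indicial root in $(0,\nu]$.

On the end, $|\alpha|+r|d^*\alpha|\le C|\delta a|/r$. For a large fixed $R$, the right inverse at weight $\nu$ gives an invariant function $f_0$ on $\{r\ge R\}$ with
$$d^*(\alpha+df_0)=0,\qquad|f_0|+r|df_0|\le C|\delta a|\,r^\nu .$$
Put $\tilde\alpha=\alpha+d(\chi f_0)$, where $\chi$ vanishes for $r\leq R$ and equals $1$ for $r\ge2R$. Then $\eta=\tilde\alpha+dg$, where $g$ is harmonic for $r\ge2R$ and is $O(r^\nu)$. After subtracting a constant, $g=O(r^{2-n+\delta})$ for every $\delta>0$, with the corresponding bound on $dg$.

Let $\chi_1$ equal $1$ for $r\le2R$ and vanish for $r\geq3R$. Integration by parts gives
$$\int|dg|^2=-\int\chi_1g\,d^*\tilde\alpha=-\int\langle d(\chi_1g),\tilde\alpha\rangle\le C\,\|dg\|_{L^2}\,\|\tilde\alpha\|_{L^2(r\le3R)} .$$
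The last step uses Hardy's inequality on the end. Hence
$$\|\eta\|_{L^2(r\le3R)}\le C\big(|\delta a|+\|\alpha\|_{L^2(r\le3R)}\big).$$

On this bounded set $|x_j|\ge|y_j|$, so $|x_j|\ge C^{-1}|X_j|$. Also $|x_j|^2\ge C^{-1}a_j$. Therefore
$$|d\arg x_j|^2\le C|x_j|^{-2}\le Ca_j^{-1/4}|X_j|^{-3/2},$$
and Lemma 4.1 finishes the proof. $\square$

*Proof of Theorem 6.1:* Let $a,a'$ have positive entries, and put $\delta=|a-a'|$. Join them by the polygon through $a+(\delta,\dots,\delta)$ and $a'+(\delta,\dots,\delta)$. For a fixed test form $\phi$, Lemma 6.8 gives
$$\Big|\int_{L_{a,c}}\phi-\int_{L_{a',c}}\phi\Big|\le C_\phi\,\delta^{7/8},$$
uniformly for bounded $(a,c)$. So the family extends continuously in $(a,c)$ to the closed orthant. Its new members are special Lagrangian cycles.

By Lemma 4.1 they have no mass on the $F_j$. They are therefore the lifts of the curves $\Sigma_{a,c}$ obtained in Proposition 6.5(ii). Since $J_a$ depends only on the $|a_j|$, the extensions from adjacent orthants agree. This defines $L_{a,c}$ for all $(a,c)$, with a single smooth end of coefficient $c$.

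Every leaf is a limit of regular leaves with the same $c$. So by Proposition 6.4, the leaves meeting a compact set have bounded $(a,c)$. As the regular leaves cover a dense set, the leaves cover $Q$. This proves part 1.

For part 3, Proposition 6.5(ii) shows that the leaves are smooth off $\Delta$. Suppose a point outside $\Delta$ lies on both $L_{a,c}$ and $L_{a,c'}$, with $c\ne c'$. Its image lies on the unbounded components of $\Sigma_{a,c}$ and $\Sigma_{a,c'}$. These components are distinct, since their ends have different coefficients.

By (P1), the intersection persists for $\Sigma_{a_i,c}$ and $\Sigma_{a_i,c'}$, where $a_i\to a$ are regular. This contradicts Proposition 6.7. So the leaf through the point is unique. Its parameters depend continuously on the point, because they are locally bounded and the supports of the leaves converge.

For part 4, let $z\in L_{a,c}\cap F_j$ be off the zero section. The leaf has multiplicity one near $z$. If it were smooth there, Allard's theorem would make the nearby regular leaves normal graphs over it. The point of such a graph over $z$ would be fixed by the $j$-th circle. But regular leaves miss $F_j$.

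Finally let $n=5$. Each $\gamma_j$ is antiperiodic, so it has odd winding number around the origin. Hence every $\Sigma_{a,c}$ with $a$ regular meets $\{w_j=0\}$, in a set that is bounded for bounded $(a,c)$. At the corresponding points of $L_{a,c}$ we have $x_jy_j=0$. As $a_j\to0$, such points accumulate on $F_j$. $\square$

## 7. Concluding remarks

We end with two questions that this paper leaves open.

The first is whether two leaves with the same non-regular $a$ can meet on $\Delta$. If they cannot, then $(a,c)$ is a continuous special Lagrangian fibration of all of $T^*S^n$ over $\mathbb R^n$. On the fixed sets this would need a strict positivity of intersections at points where $J_a$ is singular, which we have not proved.

The second is the case $n\ge6$. There the quotient by the maximal torus has complex dimension at least three. The invariant special Lagrangians are then no longer pseudoholomorphic curves, and our arguments for compactness and disjointness do not apply.
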